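\documentclass[aps,prl,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\Arg}{\mathrm{Arg}\,}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\V}{{\cal V}}

\begin{document}

\title{Radiatively Stable Suppression of the Electric Dipole Moments with Flavour-Dependent CP Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermitian flavour structures remove the flavour-diagonal supersymmetric phases at one scale, but running regenerates them. We determine the soft terms for which these phases vanish at all scales. The gaugino masses must be real, and the trilinear couplings must have the form $A=XY+YX'$, where $X$ and $X'$ are hermitian and $X$ is common to the up and down quarks. This form is preserved to all orders in perturbation theory. It places no condition on the Yukawa matrices and leaves all off-diagonal down-type trilinear couplings free. It is also unique: for almost all couplings, it follows from the vanishing of the down quark phase alone over any range of scales. With a real $B$-term, the running then generates neither diagonal phases nor a shift of $\bar\theta$. Finite corrections with several flavour-changing insertions remain.
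\end{abstract}

\pacs{11.30.Pb, 11.30.Er, 13.40.Em}
\maketitle

The electric dipole moments (EDMs) of the neutron, the electron and the mercury atom lie below $1.8\times10^{-26}$, $4.1\times10^{-30}$ and $7.4\times10^{-30}\,e\cdot$cm, respectively \cite{exp}. Unless the superpartners are very heavy or different contributions cancel, the flavour-diagonal soft phases must be small, even though the CKM phase is large. Abel, Bailin, Khalil and Lebedev \cite{abkl} proposed that only quantities which carry flavour violate CP, and that the Yukawa matrices and the $A$-terms are hermitian. The diagonal $A$-terms are then real in the fermion mass basis, while the off-diagonal ones keep large phases. This protection holds at one scale only. Renormalization group (RG) running regenerates the diagonal phases, which gives a neutron EDM of $10^{-28}$ to $10^{-26}\,e\cdot$cm \cite{abkl} and significant constraints from mercury \cite{akl}.

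It is natural to ask which flavour structures survive the running. Several partial answers are known. Choi \cite{choi} showed that axionic shift symmetries of the moduli remove the soft phases at the compactification scale, taking the K\"ahler metric to be diagonal. Factorized $A$-terms, $A_LY+YA_R$ with diagonal $A_{L,R}$, were studied in Refs.~\cite{factor}. Family symmetries can make the diagonal elements real at leading order in the flavon expansion \cite{rvv}. In the seesaw model with universal soft terms, Farzan and Peskin \cite{fp} found that the induced diagonal phases cancel through fourth order in the neutrino Yukawa couplings. These are sufficient conditions. We are not aware of a necessary one.

Here we give a necessary and sufficient condition in the minimal supersymmetric standard model (MSSM). For soft terms which satisfy it, the contribution to the EDMs computed in Ref.~\cite{abkl} is exactly zero, at every scale and every order of the running. Hermitian $A$-terms satisfy it only if they obey four further linear relations. We also show that no larger class protects even the down quark alone.

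We write the Yukawa matrices $Y_f$ ($f=u,d,e$) so that flavour rotations of the doublets act on the left, and set $H_f=Y_fY_f^\dagger$. The trilinear matrices are $A_f$ (called $\hat A$ in Ref.~\cite{abkl}), the gaugino masses are $M_a$, and the soft Higgs bilinear is $B\mu$. We assume that the fermion masses of each charge are non-zero and distinct, and that the CKM matrix $V$ has Jarlskog invariant $J\neq0$. In the super-CKM basis, where $Y_f={\rm diag}(y_i)$, the flavour-diagonal sources of EDMs are $\IM M_a$, $\IM B$ and the nine ``diagonal phases''
\begin{equation}
\phi_i=\IM (A_f)_{ii}/y_i .
\end{equation}
All of these refer to one fixed choice of the overall $R$-symmetry phase. Let $\C$ be the class of soft terms with real $M_a$ and
\begin{align}
A_u&=X_QY_u+Y_uX_U ,\nonumber\\
A_d&=X_QY_d+Y_dX_D ,\label{class}\\
A_e&=X_LY_e+Y_eX_E ,\nonumber
\end{align}
where the five $X$'s are arbitrary hermitian matrices. They need not commute with each other or with the $H_f$. The Yukawa matrices and the scalar masses are unrestricted. Our results are as follows.

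(i) {\em If the soft terms lie in $\C$ at one scale, they lie in $\C$ at every scale, to all orders in perturbation theory. All the $\phi_i$ then vanish identically, and $\IM B$ does not run.}

(ii) {\em At one loop, if the $M_a$ are real and all the $\phi_i$ vanish on an interval of scales, then the soft terms lie in $\C$.}

(iii) {\em At any fixed loop order, and for all gauge and Yukawa couplings outside a set of measure zero, the soft terms lie in $\C$ as soon as the down quark phase $\phi_d$ vanishes on an interval of scales. Nothing need be assumed about the other phases or the gaugino masses.}

Statement (i) is what the superspace treatment of soft terms \cite{yamada,jjp} would suggest for a shift-symmetric theory. The converses (ii) and (iii) are the main results.

We start from the all-order RG equations in dimensional reduction, Eqs.~(3)--(5) of Ref.~\cite{jjp}, summed over the factors of the gauge group. Let $t$ be the logarithm of the scale and
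\begin{equation}
\D=\sum_{f,i,j}(A_f)_{ij}\frac{\partial}{\partial (Y_f)_{ij}}-\sum_aM_ag_a^2\frac{\partial}{\partial g_a^2},
\end{equation}
where $Y$ and $Y^*$ are treated as independent. Then
\begin{align}
dY_f/dt&=\gamma_QY_f+Y_f\gamma_f ,\nonumber\\
dA_f/dt&=\gamma_QA_f+A_f\gamma_f+2(\D\gamma_Q)Y_f+2Y_f(\D\gamma_f),\nonumber\\
dM_a/dt&=-2\D(\beta_a/g_a),\qquad dB/dt=2\D\gamma_\mu .\label{rge}
\end{align}
Here $\beta_a=dg_a/dt$ and $\gamma_\mu=d\ln\mu/dt$ is real. The Higgs anomalous dimension is included in $\gamma_f$, and $Q$ is replaced by $L$ for the leptons. The $\gamma$'s are hermitian and covariant under flavour rotations.

Let $\bar\D$ be the complex conjugate of $\D$. The operator $\xi=(\D-\bar\D)/2i$ is an ordinary real variation of the supersymmetric couplings,
\begin{equation}
\xi Y_f=A_f/2i,\qquad \xi g_a^2=-g_a^2\,\IM M_a .
\end{equation}
We call a quantity {\em stationary} if $\xi$ annihilates it. Substituting $2\D=2i\xi+(\D+\bar\D)$ in (\ref{rge}), we obtain
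\begin{align}
dA_f/dt&=2i\,\xi(dY_f/dt)+\Gamma_QY_f+Y_f\Gamma_f ,\nonumber\\
d(\xi g_a^2)/dt&=\xi(dg_a^2/dt),\qquad d\,\IM B/dt=2\xi\gamma_\mu ,\label{master}
\end{align}
where the matrices $\Gamma=(\D+\bar\D)\gamma$ are hermitian. The $\Gamma$ terms add only an infinitesimal unitary flavour rotation to $\xi Y_f$. Apart from this rotation, $\xi$ obeys the linearized RG equations of the unbroken theory. Every flavour invariant $I$ of the gauge and Yukawa couplings therefore satisfies
\begin{equation}
\frac{d}{dt}(\xi I)=\xi\,\frac{dI}{dt}.\label{commute}
\end{equation}

Statement (i) now follows. In $\C$, the variation $\xi$ is itself an infinitesimal flavour rotation. It annihilates the invariants $\beta_a/g_a$ and $\gamma_\mu$, so $\IM M_a$ and $\IM B$ do not run. By covariance, $2i\,\xi(dY_u/dt)=X_Q(dY_u/dt)+(dY_u/dt)X_U$, and similarly for $d$ and $e$. Hence the form (\ref{class}) solves (\ref{master}) provided that
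\begin{equation}
dX/dt=\Gamma
\end{equation}
for each of the five fields. This equation keeps every $X$ hermitian, and the same $\Gamma_Q$ appears for up and down quarks. By uniqueness, this is the solution of the RG equations. Finally, in the super-CKM basis $(A_u)_{ii}=y_i(X_Q+X_U)_{ii}$ is real, and likewise for $d$ and $e$.

For the converse we need to describe $\C$ in terms of physical parameters. We have $\xi H_f=(A_fY_f^\dagger-Y_fA_f^\dagger)/2i$. In the mass basis of each sector, define a hermitian matrix $X^f$ with zero diagonal by
\begin{equation}
X^f_{kl}=\frac{y_l(A_f)_{kl}-y_k(A_f)^*_{lk}}{y_l^2-y_k^2}\qquad(k\neq l).\label{Xf}
\end{equation}
First order perturbation theory for the eigenvalues and eigenvectors of $H_f$ gives
\begin{align}
&\xi\ln y_i^2=\phi_i,\qquad \xi V=(VX^d-X^uV)/2i,\nonumber\\
&\Omega_{ij}\equiv\xi|V_{ij}|^2=\IM\big[V_{ij}^*(VX^d-X^uV)_{ij}\big].\label{omega}
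\end{align}
Thus each diagonal phase is the variation of a running fermion mass. We claim that the soft terms lie in $\C$ if and only if
\begin{equation}
\IM M_a=\phi_i=\Omega_{ij}=0 .\label{criterion}
\end{equation}
These conditions are necessary because a flavour rotation changes no invariant.

To see that they suffice, note that $\phi_i=0$ gives $A_fY_f^\dagger-Y_fA_f^\dagger=[X^f,H_f]$. This remains true if a real diagonal matrix is added to $X^f$. Since $J\ne0$, no $V_{ij}$ vanishes, and $\Omega_{ij}=0$ means that $\xi V_{ij}=i\omega_{ij}V_{ij}$ with real $\omega_{ij}$. Unitarity requires $\sum_j(\omega_{ij}-\omega_{kj})V_{ij}V_{kj}^*=0$. The only real linear relation among the sides of a non-degenerate triangle is that they add up to zero, so $\omega_{ij}=\rho_i+\rho_j'$. Regarding $\rho$ and $\rho'$ as diagonal matrices, we find $V(X^d+2\rho')V^\dagger=X^u-2\rho$. The two sides define a single hermitian operator $X_Q$ on the doublets. Setting $X_U=Y_u^{-1}(A_u-X_QY_u)$, we have
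\[
Y_u(X_U-X_U^\dagger)Y_u^\dagger=A_uY_u^\dagger-Y_uA_u^\dagger-[X_Q,H_u]=0 ,
\]
so $X_U$ is hermitian. The same applies to $X_D$, and to $X_E$ with $X_L=X^e$. This proves the claim.

Four of the $\Omega_{ij}$ are independent, so (\ref{criterion}) imposes thirteen conditions on the $A$-terms. Up to a factor of $i$, these are the conditions found by Bonnefoy, Grojean and Kley \cite{bgk} for the Yukawa couplings of an axion-like particle to be shift symmetric. They also showed that their conditions close under Standard Model running. The point of (ii) and (iii) is that the diagonal conditions, imposed over a range of scales, enforce the rest.

We now prove (ii). With a dot denoting $d/ds$, where $s=t/16\pi^2$, the one-loop equations are \cite{mv}
\begin{align}
\dot H_u&=6H_u^2+\{H_d,H_u\}+2c_uH_u ,\nonumber\\
\dot H_d&=6H_d^2+\{H_u,H_d\}+2c_dH_d ,\label{oneloop}\\
\dot H_e&=6H_e^2+2c_eH_e .\nonumber
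\end{align}
Here $c_u=3\Tr H_u-G_u$, $c_{d,e}=\Tr(3H_d+H_e)-G_{d,e}$, and
\begin{align*}
G_u&=\tfrac{13}{15}g_1^2+3g_2^2+\tfrac{16}{3}g_3^2,\qquad G_e=\tfrac95g_1^2+3g_2^2,\\
G_d&=\tfrac{7}{15}g_1^2+3g_2^2+\tfrac{16}{3}g_3^2 .
\end{align*}
By hypothesis, the gauge couplings and the nine masses are stationary throughout the interval, and hence so are the $c_f$. By (\ref{commute}), the derivative of an invariant which is stationary on the interval is again stationary. For $T_{mn}=\Tr H_u^mH_d^n$ we find
\begin{align}
\dot T_{10}&=6T_{20}+2T_{11}+2c_uT_{10},\nonumber\\
\dot T_{20}&=12T_{30}+4T_{21}+4c_uT_{20},\label{T}\\
\dot T_{21}&=14T_{31}+8T_{22}+2\Tr(H_uH_d)^2+(4c_u+2c_d)T_{21}.\nonumber
\end{align}
The first two equations, together with the analogous one for $T_{02}$, show that all $T_{mn}$ with $m+n\le3$ are stationary. By the Cayley--Hamilton theorem, $\Tr(H_u+xH_d)^4$ is a polynomial in the traces of lower powers. Its coefficients of $x$ and $x^2$ are $4T_{31}$ and $4T_{22}+2\Tr(H_uH_d)^2$, so these are stationary too. The last equation in (\ref{T}) then reduces to $4\xi T_{22}=0$. Therefore
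\[
\xi T_{mn}=\sum_{i,j}y_{u_i}^{2m}\,y_{d_j}^{2n}\,\Omega_{ij}=0\qquad(m,n=0,1,2).
\]
Inverting two Vandermonde matrices gives $\Omega_{ij}=0$, and (ii) follows from (\ref{criterion}).

Statement (iii) amounts to saying that the running mass of the down quark locally determines all sixteen parameters: three gauge couplings, nine masses and four CKM parameters. We use the rank test for observability from control theory \cite{hk}. Let $F_k$ be the $k$-th derivative of $\ln y_d^2$ with respect to $t$, expressed as a function of the couplings. If $\phi_d$ vanishes on an interval, then $\xi F_k=0$ for all $k\ge0$ by (\ref{commute}). In view of (\ref{criterion}), it suffices to show that the differentials $dF_k$ have rank sixteen almost everywhere.

The $F_k$ are real-analytic functions of $g_a^2$ and $Y_f$ on a connected domain. A minor of their Jacobian which is non-zero at one point is therefore non-zero almost everywhere. If all $g_a^2$ and $H_f$ are scaled by $\epsilon$, the leading term of each minor as $\epsilon\to0$ is its one-loop value. So we need only find one point, not necessarily a realistic one, at which the one-loop rank is sixteen. In the rest of the proof, $\xi$ is an arbitrary variation of the couplings which leaves the function $y_d(s)$ unchanged. We show that it leaves all sixteen parameters unchanged.

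Take $g_3=0$ and $g_a^2=1/(2b_a\tau)$ for $a=1,2$, where $(b_1,b_2)=(33/5,1)$ and $\tau=s_0-s$ is small and positive. Write $H_f=E_fh_f$, where $d\ln E_f/d\tau=2G_f$. Then $E_f=\tau^{p_f-1}$ with
\begin{equation}
(p_u,p_d,p_e)=(409,\,403,\,423)/99 ,
\end{equation}
and (\ref{oneloop}) becomes
\begin{equation}
dh/d\tau=-\sum_fE_f(\tau)\,\V_f(h).\label{control}
\end{equation}
The vector field $\V_f$ collects the terms due to the Yukawa coupling $f$. We need only
\begin{align*}
\V_uh_u&=6h_u^2+6(\Tr h_u)h_u, & \V_uh_d&=\{h_u,h_d\},\\
\V_eh_e&=6h_e^2+2(\Tr h_e)h_e, & \V_eh_d&=2(\Tr h_e)h_d,
\end{align*}
and $\V_uh_e=\V_eh_u=0$. Equation (\ref{control}) is regular at $\tau=0$, so we may label its solutions by $h(0)$, which we take to be generic. Let $F$ be the logarithm of the lowest eigenvalue of $h_d$. Then $\ln y_d^2=\ln E_d+F$.

Consider first the gauge couplings. Their variation replaces $\tau$ by $\tau+\epsilon_a$ in $g_{1,2}^2$ and adds a constant $\xi g_3^2$. This gives $\xi\ln E_f=\kappa_f/\tau+\eta_f\tau$, with
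\[
\kappa_u=\tfrac{13}{99}\epsilon_1+3\epsilon_2,\quad
\kappa_d=\tfrac{7}{99}\epsilon_1+3\epsilon_2,\quad
\eta_d=\tfrac{32}{3}\xi g_3^2 .
\]
Integrating the linearized form of (\ref{control}), we get
\[
\xi\ln y_d^2=\frac{\kappa_d}{\tau}+\xi F(0)+\eta_d\tau-\sum_f\frac{\kappa_f\V_fF}{p_f-1}\,\tau^{p_f-1}+O(\tau^{p_d}).
\]
The displayed powers are distinct and lower than $p_d$. Moreover $\V_uF>0$, since it is twice a diagonal element of $h_u$ in the eigenbasis of $h_d$. Hence $\kappa_d=\eta_d=\kappa_u=0$, and all three gauge couplings are stationary.

Next, iterating (\ref{control}) expands $F(\tau)$ in the powers $\tau^{n_up_u+n_dp_d+n_ep_e}$, and the total coefficient of each power must be stationary. The term involving only $\V_f$, taken $n$ times, is $(-\tau^{p_f}/p_f)^n\,\V_f^nF/n!$. For $n\le9$, no other term has the power $np_u$ or $np_e$. Indeed, a sum of the numbers $403$, $409$ and $423$ which equals $409n$ or $423n$ must then have exactly $n$ terms. In the second case they all equal $423$. In the first case $3(n-n_u)=10n_e$, which forces $n_u=n$. We conclude that $\V_u^nF$ and $\V_e^nF$, evaluated at $h(0)$, are stationary for $0\le n\le 9$.

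The leptons are now immediate. We have $\V_eF=2\Tr h_e$ and
\[
\V_e\Tr h_e^k=6k\Tr h_e^{k+1}+2k\Tr h_e\Tr h_e^k .
\]
So $\Tr h_e^k$ is stationary for $k=1,2,3$, and so are the three eigenvalues of $h_e$.

It remains to show that the ten functions $\V_u^nF$, $0\le n\le9$, are generically independent functions of the ten quark parameters. If one member of this sequence is locally a function of its predecessors, then applying $\V_u$ shows that all later members are functions of the same predecessors. It is therefore enough to find a point at which the whole infinite sequence has rank ten. Equivalently, we must show that a variation which leaves $F$ unchanged along the flow of $\V_u$ fixes all the quark parameters.

This flow can be solved exactly. Let $r$ be its parameter, and let it start from $h_u={\rm diag}(a_k)$, with $a_1>a_2>a_3>0$, and $h_d=h^0$. Define $\sigma$ by $dr=\Pi\,d\sigma$, with $\sigma=0$ at $r=0$, and put
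\[
\Pi=\prod_k(1-6a_k\sigma),\qquad S={\rm diag}\big[(1-6a_k\sigma)^{-1/6}\big].
\]
Differentiation confirms that
\begin{equation}
h_u={\rm diag}(a_k)\,S^6/\Pi,\qquad h_d=S\,h^0S .\label{solution}
\end{equation}
Suppose for a moment that $h^0$ is diagonal, with generic increasing entries. As $\sigma$ grows towards $1/6a_1$, the eigenvalue $h^0_{11}S_1^2$ crosses the other two transversally, at two different points. Now add small off-diagonal entries with $\IM(h^0_{12}h^0_{23}h^0_{31})\ne0$, so that $J\neq0$. Near each former crossing, the squared difference of the two eigenvalues is analytic in $\sigma$ and has two zeros. These zeros cannot be real. A hermitian $3\times3$ matrix with a repeated eigenvalue is a multiple of the unit matrix plus a matrix of rank at most one, and for such a matrix $h_{12}h_{23}h_{31}$ is real. The zeros are thus simple and complex conjugate, and encircling one of them exchanges the two eigenvalues. It follows that the three eigenvalues of $h_d$ are branches of one analytic function of $\sigma$.

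Let $P(\lambda)=\det(\lambda-h_d)$. Its variation $\xi P$ at fixed $r$ is at most quadratic in $\lambda$, and its coefficients are analytic in $\sigma$ near the interval $[0,1/6a_1)$. By assumption, $\xi P$ vanishes at the lowest eigenvalue. By analytic continuation it vanishes at all three, and hence identically. So the spectrum of $h_d$ is stationary for every $r$.

In particular, $\det h_d=\Pi^{-1/3}\det h^0$ is stationary. Since $\Pi=1$ at $r=0$, the function $\Pi(r)$ is stationary. So then are $\sigma(r)=\int dr/\Pi$, the polynomial $\Pi(\sigma)$, and the $a_k$. Finally,
\[
\Tr h_d^{\pm1}=\sum_kS_k^{\pm2}\big[(h^0)^{\pm1}\big]_{kk},
\]
and for either sign the three functions $S_k^{\pm2}$ are linearly independent. Hence $\sum_j|V_{kj}|^2\lambda_j^{m}$ is stationary for $m=-1,0,1$, where the $\lambda_j$ are the eigenvalues of $h^0$. The $\lambda_j$ are distinct and stationary, so all the $|V_{kj}|^2$ are stationary. Since $J\ne0$, this fixes the CKM parameters and completes the proof of (iii).

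These results explain the behaviour of the hermitian model. In that model the $y_k$ in (\ref{Xf}) may be taken to be the signed eigenvalues of $Y_q$ ($q=u,d$), and $X^q_{kl}=(A_q)_{kl}/(y_k+y_l)$. Nothing relates $X^u$ to $X^d$, so in general $\Omega_{ij}\neq0$. Let $s=0$ at the scale where hermiticity holds and $B$ is real. Using (\ref{master}), (\ref{oneloop}) and $16\pi^2\gamma_\mu=\Tr(3H_u+3H_d+H_e)-3g_2^2-\frac35g_1^2$, we obtain at one loop
\begin{align}
\phi_{d_j}&=2s\sum_iy_{u_i}^2\Omega_{ij}+O(s^2),\nonumber\\
\phi_{u_i}&=2s\sum_jy_{d_j}^2\Omega_{ij}+O(s^2),\label{LL}\\
\IM B&=12s^2\sum_{i,j}y_{u_i}^2y_{d_j}^2\Omega_{ij}+O(s^3).\nonumber
\end{align}
For the Yukawa matrices of Ref.~\cite{abkl} and non-universalities of order $m_0$, the larger $X^q_{kl}$ involving the third generation are a few times $10^{-2}m_0$. With $|s|\simeq0.2$, the leading terms give the order-of-magnitude estimates $\phi_d\sim(10^{-5}$--$10^{-4})\,m_0$ and $\IM B\sim10^{-7}m_0$. An unsuppressed phase would give a neutron EDM of about $10^{-22}\,e\cdot$cm for the light spectrum used there \cite{akl}, so the first estimate is consistent with the numerical results of Ref.~\cite{abkl}.

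The stable hermitian $A$-terms are easily identified. Subtracting (\ref{class}) from its adjoint shows that $X_U-X_Q$ commutes with $Y_u$, and $X_D-X_Q$ with $Y_d$. Hence
\begin{equation}
A_q=\{X_Q,Y_q\}+\Delta_qY_q,\qquad[\Delta_q,Y_q]=0,
\end{equation}
with hermitian $\Delta_q$. These make up 14 of the 18 real dimensions of hermitian quark $A$-terms. The full class $\C$ has 26.

The phase of $B$ matters for the strong CP problem. In terms of the running parameters \cite{dt},
\[
\bar\theta=\theta-\Arg\det(Y_uY_d)-3\Arg M_3+3\Arg(B\mu),
\]
where the last term comes from the Higgs vacuum expectation values. The argument of Ref.~\cite{abkl} that $\bar\theta$ does not run at one loop omits this term. By (\ref{LL}), it generically shifts $\bar\theta$ by about $10^{-7}$ in the hermitian model. Similar effects are known in left-right models \cite{lr}. In $\C$ with real $B$, on the other hand, $\bar\theta$ is RG invariant (modulo $\pi$) to all orders. This is because $M_3$ and $B$ stay real, while $\Arg\det Y_q$ and $\Arg\mu$ do not run, the anomalous dimensions being hermitian. The leading finite correction from the $A$-terms is proportional to $\IM\Tr(Y_q^{-1}A_q)=\sum_i\phi_i$ and vanishes as well. Finite corrections with further flavour-changing insertions do not vanish, and nothing here fixes the initial value of $\bar\theta$. We therefore do not claim to solve the strong CP problem.

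The class $\C$ leaves ample room for CP violation in kaon and $B$ physics. In the super-CKM basis,
\begin{equation}
(A_d)_{kl}=(X_Q)_{kl}\,y_l+y_k\,(X_D)_{kl}.
\end{equation}
Since $y_k\neq y_l$, these equations can be solved for any values of the six complex off-diagonal elements. The only price is that $A_u$ must contain the same $X_Q$. Hermiticity makes the supersymmetric contribution to $\varepsilon'$ cancel, and the running then ties a large CP asymmetry in $b\to s\gamma$ to a large $\phi_d$ \cite{abkl}. Neither restriction applies in $\C$.

The total EDMs are not zero. Terms with several flavour-changing insertions \cite{hnp} are present both in $\C$ and in the hermitian model, and $\C$ alone does not make them small. For example, running generates a left-left mass insertion even from universal scalar masses, and the gluino loop then contains $\IM[(\delta_{LL})_{j3}(A_d)_{3j}]$. Hermiticity forces $|(A_d)_{3j}|=|(A_d)_{j3}|$. In $\C$ we may instead take $X_U$, $X_D$ and the right-handed squark masses to be universal at the high scale (cf.\ Refs.~\cite{factor}), which gives $(A_d)_{3j}=(y_j/y_b)(A_d)_{j3}^*$. For a given transition element $(A_d)_{j3}$, this term is then smaller than in the hermitian model by $m_d/m_b\simeq10^{-3}$ for the down quark and by $m_s/m_b\simeq2\times10^{-2}$ for the strange quark.

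The proportionality to the light mass persists at higher orders. With this boundary condition, $Y_d$ is the only independent matrix carrying a right-handed down index. Superpartner loops therefore give a dipole matrix $NY_d$ and a mass matrix proportional to $(1+N')Y_d$, where $N$ and $N'$ are series in $H_u$, $H_d$, $X_Q$ and $m_Q^2$. The dipole matrix is thus proportional to $N(1+N')^{-1}$ times the mass matrix, and each dipole moment carries the mass of its own quark. The same holds in the up sector.

Finally, we consider how $\C$ can be realized. Take Choi's setting \cite{choi}, in which supersymmetry is broken by moduli $T^m$ with real $F$-terms. The K\"ahler potential depends on them only through $T^m+\bar T^m$, the holomorphic Yukawa couplings do not depend on them, and the gauge kinetic functions are linear in them with real coefficients. Now allow the matter metrics $Z$ to be arbitrary positive matrices. They and the Yukawa couplings may depend on any CP-violating fields whose $F$-terms vanish. The supergravity formula for the $A$-terms \cite{bim} then gives (\ref{class}) with
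\begin{equation}
X=-F^mZ^{-1/2}(\partial_mZ)Z^{-1/2},
\end{equation}
up to transposition and a real multiple of the unit matrix. This is hermitian. The real adjoint fields which Ref.~\cite{abkl} found difficult to obtain from string theory are not needed.

Conversely, every member of $\C$ arises in this way from a single modulus. The first derivatives of the $Z$'s can be chosen to give the $X$'s, their second derivatives the scalar masses, and the gauge kinetic functions the $M_a$. By (iii), for almost all couplings, any $A$-terms and gaugino masses which keep the down quark phase zero over a range of scales are therefore those of a shift-symmetric theory.

\end{document}
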